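# The Reliability Function of Feedback Codes with Mean and Variance Cost Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fixed-length coding with feedback over discrete memoryless channels (DMCs) when the mean and the variance of the total input cost are constrained. For the binary symmetric channel, we determine the reliability function at every rate below the capacity-cost function. For an arbitrary DMC, we determine it at all such rates but one under list decoding, and under ordinary decoding when the zero-error capacity is positive. In each case the answer is the value of a one-dimensional obstacle problem, which we solve, and it does not depend on the variance parameter. We also show that on every DMC the exponent with feedback and ordinary decoding is at least linear in the gap to the capacity-cost function. Without feedback it is sublinear when the dispersion is positive.

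**Index Terms.** Channel coding, feedback communications, cost constraints, reliability function, list decoding.

## I. Introduction

At rates below capacity, the error probability of a block code can be made exponentially small in the blocklength $n$. The best exponent is the reliability function. For a DMC at high rates it equals the sphere-packing exponent [6], [7], which typically vanishes quadratically at capacity. Without a cost constraint, feedback does not change this. Dobrushin [8] proved so for symmetric channels, and Nakiboğlu [9], building on ideas of Augustin, proved so in general. At low rates feedback does help. For the binary symmetric channel (BSC), Berlekamp [10] found the zero-rate exponent, and Zigangirov [11] gave a scheme that is optimal at rate zero and above a reduced critical rate.

Larger gains are known in two other settings. If the blocklength may vary, the exponent is linear in the gap to capacity [12], and Nakiboğlu and Gallager [13] determined it under an expected cost constraint. On the Gaussian channel with an expected power constraint, unbounded inputs give doubly exponential decay [14]. That gain disappears when the energy of every transmission is bounded [15].

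Mahmood and Wagner [1] proposed constraining two moments of the cost:

$$\mathbb E\Big[\sum_{i=1}^n c(X_i)\Big]\le n\Gamma,\qquad \operatorname{Var}\Big(\sum_{i=1}^n c(X_i)\Big)\le nV.\tag{1}$$

They proved a strong converse at the capacity-cost function $C(\Gamma)$ and found the second-order coding rate without feedback. Using a variant of timid/bold coding [5], they also showed that feedback strictly improves that rate. The improvement is a constant factor in the error probability, at rates within $O(n^{-1/2})$ of $C(\Gamma)$. The later papers [2]–[4] treat the same regime. These results leave open how much feedback is worth under (1) at a fixed rate below $C(\Gamma)$.

In this paper, we show that the gain is exponential and we compute it. We obtain the exact list-decoding exponent of every DMC (Theorem 1) and the exact exponent of the BSC under ordinary decoding (Theorem 2). On every DMC the exponent is at least a constant times $C(\Gamma)-R$ (Corollary 1). Thus the linear behavior familiar from variable-length codes occurs here with a fixed blocklength and finite alphabets. We do not determine the exponent under ordinary decoding for every DMC. That would include the unconstrained low-rate problem for every DMC, and we give only bounds.

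The mechanism is as follows. While the noise is typical, the encoder follows a deterministic cost schedule. When the noise becomes atypical, it ignores the cost and uses the best unconstrained input. The second event is exponentially rare, so it affects neither constraint in (1). The schedule must deliver enough information by each time $t$ that the remaining time suffices for a rescue. This requirement is an obstacle, and the best schedule is the cheapest path above it.

Several ingredients are borrowed. Spending heavily on rare events goes back to [14], and the use of a cheap confirmation signal is from the version of the Yamamoto–Itoh scheme [16] in [13]. Our converse combines the product inequality of [6] with the bounds of [9] and [10]. The first phase of our scheme ranks messages by empirical mutual information [7], and Arıkan's inequality [17] links it to the second phase. The second phase splits weights in the manner of [10] and [11], but with a potential that carries several exponents at once.

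## II. Preliminaries

Let $W$ be a DMC with finite input alphabet $\mathcal A$ and finite output alphabet $\mathcal B$. Logarithms are natural. The cost function is $c:\mathcal A\to[0,c_{\max}]$. After subtracting a constant, some letter has cost zero, and we call it the *free letter*. Let

$$c(P)=\sum_aP(a)c(a),\qquad C(\gamma)=\max_{P:\,c(P)\le\gamma}I(P,W),\qquad C=C(c_{\max}).$$

The function $C(\cdot)$ is continuous, concave and nondecreasing. Throughout, $\Gamma>0$, $C(\Gamma)<C$ and $V\in(0,\infty]$.

For $\rho\ge0$ and $r\in\mathbb R$, define

$$E_0(\rho,P)=\min_U\{D(U\|W|P)+\rho I(P,U)\},\qquad E_0(\rho)=\max_PE_0(\rho,P),$$

$$E_{\rm sp}(r)=\sup_{\rho\ge0}\{E_0(\rho)-\rho r\},$$

where $U$ ranges over channels from $\mathcal A$ to $\mathcal B$. These quantities involve no cost constraint. We use the following standard facts [7, Ch. 10].

- $E_0(\rho,P)$ is continuous, $0\le E_0(\rho,P)\le\rho I(P,W)$, and $E_0(\rho,P)/\rho$ is nonincreasing in $\rho$.
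- $E_0(\rho)/\rho$ tends to $C$ as $\rho\downarrow0$ and to a limit $R_\infty\ge0$ as $\rho\to\infty$.
- $E_{\rm sp}(r)$ is infinite for $r<R_\infty$, finite and continuous for $r>R_\infty$, and positive for $r<C$.

By the BSC we mean the channel with crossover probability $p\in(0,1/2)$, $q=1-p$, and cost $c(x)=x$. For it, $R_\infty=0$ and

$$E_0(\rho)=\rho\log2-(1+\rho)\log\big(p^{1/(1+\rho)}+q^{1/(1+\rho)}\big).\tag{2}$$

This function is strictly concave and increases to $-\log(2\sqrt{pq})$. Berlekamp's exponent is

$$E_B=-\log\big(p^{1/3}q^{2/3}+p^{2/3}q^{1/3}\big)<-\log(2\sqrt{pq}).$$

Define $\rho_B$ by $E_0(\rho_B)=E_B$, and let $G_B(\rho)=\min\{E_0(\rho),E_B\}$.

**Definition 1.** An $(n,R,\Gamma,V)$ *feedback code with list size* $L$ has a message $M$ uniform on $\{1,\dots,\lceil e^{nR}\rceil\}$ and a random seed that is independent of $M$ and known to both terminals. The input $X_i$ is a function of $M$, the seed and $Y^{i-1}$, and (1) holds. The decoder forms a list of at most $L$ messages from the seed and $Y^n$. It errs if $M$ is not on the list. Ordinary decoding is the case $L=1$.

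**Definition 2.** Let $P_{e,L}(n)$ be the infimum of the error probabilities of such codes. We write $\underline e_L$ and $\overline e_L$ for the lower and upper limits of $-\frac1n\log P_{e,L}(n)$. When they agree, the common value $e_L$ is the *reliability function*.

Let $\epsilon^*(N,S,L)$ be the least error probability of a feedback code with blocklength $N$, $S$ equiprobable messages, list size $L$ and no cost constraint. It is nondecreasing in $S$. We need two known bounds.

**Proposition 1.**

1. *[9, Sec. V] For fixed $L$ and $r>R_\infty$, and all $S\ge e^{Nr}$, we have $\epsilon^*(N,S,L)\ge e^{-NE_{\rm sp}(r)-o(N)}$.*
2. *[10] For the BSC, $\epsilon^*(N,3,1)\ge e^{-NE_B-o(N)}$.*

Part 1 is proved in [9] for $r<C$. It extends to $r\ge C$ by monotonicity in $S$ and Fano's inequality. A short proof of part 2 is given in Appendix C.

## III. Main Results

**Definition 3.** A *profile* is a measurable function $\gamma:[0,1]\to[0,c_{\max}]$ with $\int_0^1\gamma\le\Gamma$. For a profile $\gamma$, a function $G\in\{E_0,G_B\}$ and $L\in[1,\infty]$, let

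$$j(t)=\int_0^tC(\gamma(s))\,ds,\qquad f_L(t)=\sup_{0\le\rho\le L}\big\{(1-t)G(\rho)-\rho\,(R-j(t))\big\},$$

where $\rho$ is finite. Define

$$\mathcal E_L(R,\Gamma;G)=\sup_\gamma\ \inf_{0\le t\le1}f_L(t).\tag{3}$$

Write $F(r)=\sup_{\rho\ge0}\{G(\rho)-\rho r\}$. This is $E_{\rm sp}$ when $G=E_0$, and it is the straight-line bound when $G=G_B$. For $t<1$,

$$f_\infty(t)=(1-t)\,F\Big(\frac{R-j(t)}{1-t}\Big).$$

Here $j(t)$ is the information delivered by time $t$ under typical noise, and $f_\infty(t)$ is the exponent with which the rest can be delivered if cost is ignored.

The optimization in (3) can be carried out. Let $\chi(u)=\min\{c(P):I(P,W)\ge u\}$ for $u\in[0,C]$. This function is convex, so there is a measure $\nu$ on $[0,C)$ with $\chi(s)=\int(s-u)^+\,d\nu(u)$. For $E>0$, define the obstacle

$$h(t)=\inf_{\rho>0}\Big\{R+\frac{E-(1-t)G(\rho)}{\rho}\Big\}$$

and let

$$\Gamma_{\min}(R,E)=\int\max_{0\le t\le1}\big(h(t)-ut\big)^+\,d\nu(u).$$

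**Lemma 1.** *Let $0<R<C(\Gamma)$ and $R\ne R_\infty$.*

1. *$\mathcal E_L\uparrow\mathcal E_\infty$ as $L\to\infty$, and (3) is unchanged if we require $\int_0^1\gamma<\Gamma$.*
2. *$\mathcal E_\infty(\cdot,\Gamma;G)$ is left-continuous at $R$.*
3. *$\mathcal E_\infty(R,\Gamma;G)=\sup\{E\in(0,F(R)):\Gamma_{\min}(R,E)\le\Gamma\}$.*

*Proof:* The proof is given in Appendix A. It also shows that the cheapest schedule is $\chi(\hat h')$, where $\hat h$ is the least concave majorant of $h$ through the origin. This schedule is constant at first and then tapers off.

### A. List Decoding on an Arbitrary DMC

**Theorem 1.** *Consider any DMC. For $0<R<C(\Gamma)$ with $R\ne R_\infty$, every $V\in(0,\infty]$ and every list size $L$,*

$$\mathcal E_L(R,\Gamma;E_0)\le\underline e_L\le\overline e_L\le\mathcal E_\infty(R,\Gamma;E_0).$$

*Hence $\underline e_L$ and $\overline e_L$ both tend to $\mathcal E_\infty(R,\Gamma;E_0)$ as $L\to\infty$. If the zero-error capacity is positive, then $e_1=\mathcal E_\infty(R,\Gamma;E_0)$.*

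*Proof:* The proof is given in Sections V and VI.

*Proof Outline:* In the converse, the expected costs of a code define a profile. By Fano's inequality, many messages are still plausible at time $t$, and the sphere-packing bound applies to the remaining time. In the scheme, each message follows the profile until its own noise looks atypical, and then switches to an unconstrained input distribution. The receiver is never told about the switch.

### B. Ordinary Decoding on the BSC

**Theorem 2.** *For the BSC, every $\Gamma\in(0,1/2)$, every $V\in(0,\infty]$ and every $R\in(0,C(\Gamma))$, the reliability function under ordinary decoding exists and equals*

$$e_1=\mathcal E_\infty(R,\Gamma;G_B).$$

*Proof:* The proof is given in Sections V and VII.

*Proof Outline:* The converse adds a final segment governed by Berlekamp's bound. The scheme runs that of Theorem 1 until the typical path has delivered the message. The leading candidate then sends the free letter for the rest of the block, while the inputs of the other candidates are chosen by a potential function. Candidates that left the typical path at different times need different values of $\rho$, and the potential serves all of them together.

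### C. Feedback Changes the Behavior at Capacity

Let $\rho_\Gamma=\max\{\rho\in[0,1]:E_0(\rho)\ge\rho C(\Gamma)\}$. It is positive because $C(\Gamma)<C$.

**Corollary 1.** *For every DMC and every $R$ as in Theorem 1,*

$$\underline e_1\ge\max_{0\le\rho\le1}\big\{\min\{E_0(\rho),\rho C(\Gamma)\}-\rho R\big\}\ge\rho_\Gamma\,(C(\Gamma)-R).\tag{4}$$

*Suppose, as in [1], that $C(\Gamma)$ has a unique maximizer $P^*$ and that the dispersion at $P^*$ is positive. Then the exponent without feedback is $o(C(\Gamma)-R)$ as $R\uparrow C(\Gamma)$.*

To state the exact slope, define

$$\varphi(e)=\sup_{\rho>0}\frac{G(\rho)-e}{\rho},\qquad\kappa(u)=\sup_{e>0}\frac{u-\varphi(e)}{e}\quad(0\le u<C).$$

**Corollary 2.** *If $C(\cdot)$ is differentiable at $\Gamma$, then, with $1/0=\infty$,*

$$\lim_{R\uparrow C(\Gamma)}\frac{\mathcal E_\infty(R,\Gamma;G)}{C(\Gamma)-R}=\Big(C'(\Gamma)\int_{[0,C(\Gamma)]}\kappa\,d\nu\Big)^{-1}.$$

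*In particular, for the BSC,*

$$\lim_{R\uparrow C(\Gamma)}\frac{C(\Gamma)-R}{e_1}=C'(\Gamma)\int_0^\Gamma\max\Big\{\frac1{\rho_g},\frac{C(g)}{E_B}\Big\}\frac{|C''(g)|}{C'(g)^2}\,dg,\tag{5}$$

*where $\rho_g>0$ solves $E_0(\rho_g)=\rho_gC(g)$.*

*Proof:* Both corollaries are proved in Appendix B.

**Remark 1.** For the BSC with large lists, the same formula (5) holds with the term $C(g)/E_B$ deleted. That term is the larger one for small $g$. So lists strictly help at all rates near $C(\Gamma)$, and the zero-rate exponent $E_B$ affects the reliability function all the way up to capacity. Neither happens in the classical theory.

**Remark 2.** The converse uses only the mean constraint, while in the schemes the variance of the total cost is bounded in $n$. This is why $V$ does not appear in the results.

## IV. Supplementary Lemmas

The first lemma is the product inequality of [6], stated for a given code.

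**Lemma 2.** *Consider a feedback encoder used for $k+N$ channel uses. Let $\epsilon_1$ be the least error probability of a list of size $S-1$ formed from the seed and $Y^k$. Then every list of size $L$ formed from the seed and $Y^{k+N}$ errs with probability at least $\epsilon_1\,\epsilon^*(N,S,L)$.*

*Proof:* Condition on the seed and $Y^k$, and sort the posterior probabilities as $\pi_1\ge\pi_2\ge\cdots$. Divide the messages into consecutive groups of size $S$. The $i$th full group forms a feedback code of length $N$, so it contributes at least $S\pi_{iS}\,\epsilon^*(N,S,L)$ to the error probability. Now use $\sum_iS\pi_{iS}\ge\sum_{m\ge S}\pi_m$ and average. ∎

The next lemma describes the first phase of both schemes.

**Lemma 3.** *Fix a profile $\gamma$, a number $T\in(0,1]$, a bounded function $\rho:[0,T]\to[0,\infty)$ and $\delta>0$. There is a finite set $\mathcal T\subset[0,T]$ and, for large $n$, a random feedback encoder for $\lceil e^{nR}\rceil$ messages with the following properties. It uses $n_1=nT-O(1)\le nT$ channel uses. The receiver assigns to each message $m$ a distinct rank $\operatorname{rk}(m)\in\{1,\dots,\lceil e^{nR}\rceil\}$ and one of polynomially many "paths". Each path carries numbers $D\in[0,\infty]$ and $I\ge0$, and:*

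1. *The transmitted message has a given path with probability at most $e^{-nD}$. Given that path, $\operatorname{rk}(M)-1$ is stochastically dominated by a binomial variable with mean at most $e^{n(R-I)+o(n)}$.*
2. *For every path there is a $t\in\mathcal T$ with*
$$D+\rho(t)I\ge\rho(t)j(t)+(T-t)E_0(\rho(t))-\delta.\tag{6}$$
3. *Outside an event of exponentially small probability, the path of $M$ has $I\ge j(T)-\delta$, and the total cost equals a constant $\bar c_n\le n\int_0^1\gamma$.*

*Proof:* Use $K$ blocks of length $\ell=\lfloor nT/K\rfloor$. Let $t_k=kT/K$ and $\mathcal T=\{t_0,\dots,t_K\}$. Let $\gamma_k$ be the average of $\gamma$ over $[t_{k-1},t_k]$, and let $P_k$ achieve $C(\gamma_k)$. By concavity,

$$\frac TK\sum_{i\le k}I(P_i,W)\ge j(t_k).$$

Let $P_k'$ achieve $E_0(\rho(t_k))$. Round these distributions to $\ell$-types by moving mass $O(1/\ell)$ to the free letter. This does not increase their costs, and it changes $I(\cdot,W)$ and $E_0(\rho,\cdot)$ by $o(1)$.

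For each message, block and type, draw an independent codeword uniformly from the type class. Suppose message $m$ uses type $P$ in some block, and let $U$ be the conditional type of the received block given its codeword. Call the block *typical for* $m$ if $D(U\|W|P)\le\eta$. Message $m$ uses $P_k$ in block $k$ if all earlier blocks were typical for it. If its first atypical block is block $k+1$, it uses $P_k'$ in all later blocks.

The receiver can run this rule for every message. The path of $m$ is its sequence of $K$ joint types. Let $D$ and $I$ be $\ell/n$ times the sums of $D(U\|W|P)$ and $I(P,U)$ along the path. Rank the messages by decreasing $I$, breaking ties by index.

In each block, the transmitted codeword produces conditional type $U$ with probability at most $e^{-\ell D(U\|W|P)}$. This gives the first claim of part 1. Now condition on the output and on the codewords of $M$. The other messages then have independent, identically distributed paths. In each block, a fresh codeword has a given joint type with the output with probability at most $(\ell+1)^{|\mathcal A|}e^{-\ell I(P,U)}$. So each other message has score at least $I$ with probability at most $e^{-nI+o(n)}$. This proves part 1.

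By Pinsker's inequality, a typical block has $I(P,U)\ge I(P,W)-\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$. Suppose a path begins with exactly $k$ typical blocks, and put $\rho=\rho(t_k)$. These blocks contribute at least $\rho(j(t_k)-\omega(\eta))-o(1)$ to $D+\rho I$. The blocks after block $k+1$ contribute at least $(T-t_k-T/K)E_0(\rho)-o(1)$. Since $E_0(\rho)\le\rho C$, (6) holds for $K$ large and $\eta$ small.

Finally, some block is atypical for $M$ with probability at most $K(\ell+1)^{|\mathcal A||\mathcal B|}e^{-\ell\eta}$. Otherwise the types used are $P_1,\dots,P_K$, which gives part 3. ∎

The last lemma is the second phase for the BSC. Its special case with one class and equal weights concerns only the unconstrained channel. The cost constraint requires the form with several classes.

**Lemma 4.** *Consider the BSC. Fix $\rho_1,\dots,\rho_J\in(0,\rho_B]$ and $\delta>0$, and put $\lambda_k=1/(1+\rho_k)$. There is a constant $A$ with the following property. Let a finite message set be partitioned into classes $\mathcal M_1,\dots,\mathcal M_J$, let $a_m>0$ be arbitrary weights, and let $m_0$ be a designated message. For every $N$, there is a feedback code of length $N$ in which $m_0$ always sends $0$ and*

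$$\sum_ma_m\,\mathbb P(\text{error}\mid m)\le Ae^{N\delta}\max_k\ e^{-NE_0(\rho_k)}\Big(\sum_{m\in\mathcal M_k}a_m^{\lambda_k}\Big)^{1/\lambda_k}.\tag{7}$$

*Proof:* We may assume that there are at least two messages. Write $E_k=E_0(\rho_k)\le E_B$. A message inherits the parameters of its class, which we denote by $E_m$, $\lambda_m$, and so on.

**The potential.** Fix a small $\varepsilon<\min\{2/3,\lambda_1,\dots,\lambda_J\}$, and define

$$s_k(u)=\begin{cases}(\varepsilon^2/\lambda_k)\,e^{\lambda_ku},&u\le0,\\ \min\{2/3,\ \varepsilon^2/\lambda_k+\varepsilon^2u\},&u>0,\end{cases}\qquad\psi_k(u)=\int_{-\infty}^us_k(v)\,dv.$$

Then $0\le\psi_k(u)\le e^{\lambda_ku}$. Also $0\le s_k'\le\min\{\lambda_ks_k,\varepsilon^2\}$ almost everywhere. Integrating these two bounds on $s_k'$ gives, for all real $u$ and $v$,

$$\psi_k(u+v)-\psi_k(u)\le s_k(u)\,\frac{e^{\lambda_kv}-1}{\lambda_k},\tag{8}$$

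$$\psi_k(u+v)-\psi_k(u)\le s_k(u)\,v+\frac{\varepsilon^2v^2}{2}.\tag{9}$$

After $i$ channel uses, let

$$z_m=\log\big(a_m\,\mathbb P(y^i\mid m)\big)-(N-i)E_m,\qquad\Psi=\min_{\xi\in\mathbb R}\Big\{\xi+\sum_m\psi_m(z_m-\xi)\Big\}.$$

The minimum is attained, because each $\psi_m$ eventually has slope $2/3$ and there are at least two messages. At a minimizer $\xi$, the *shares* $\sigma_m=s_m(z_m-\xi)$ sum to one, and each is at most $2/3$. Call $m$ *heavy* if $\sigma_m>\varepsilon$, and *light* otherwise.

**One step.** Let $\Psi_y$ be the potential after the next output $y$. We show that the next inputs $x_m$ can be chosen so that

$$e^{\Psi_0}+e^{\Psi_1}\le e^{\Psi+O(\varepsilon)}.\tag{10}$$

The implied constants depend only on $p$ and $\rho_1,\dots,\rho_J$.

The output $y$ increases $z_m$ by $w_m=\log W(y|x_m)+E_m$. Evaluate the new potential at $\xi+d$, where $d\in\mathcal D:=[\log p,E_B]$. Apply (8) to the light messages. Apply (9) to the heavy ones, of which there are fewer than $1/\varepsilon$. This gives

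$$\Psi_y-\Psi\le d+\sum_{\rm heavy}\sigma_m(w_m-d)+\sum_{\rm light}\sigma_m\frac{e^{\lambda_m(w_m-d)}-1}{\lambda_m}+O(\varepsilon).\tag{11}$$

*Case 1: the heavy shares total at least $1/3$.* Some set of heavy messages has total share $\alpha\in[1/3,2/3]$. Indeed, take a single message of share at least $1/3$ if there is one, and otherwise add messages one at a time. Let this set send $0$ and let all other messages send $1$.

Take $d=\log W(y|1)+E_B$. The terms in (11) for the messages sending $1$ are then nonpositive, so

$$\Psi_y-\Psi\le E_B+\alpha\log W(y|0)+(1-\alpha)\log W(y|1)+O(\varepsilon).$$

The function $q^\alpha p^{1-\alpha}+p^\alpha q^{1-\alpha}$ is convex in $\alpha$ and equals $e^{-E_B}$ at $\alpha=1/3$ and $\alpha=2/3$. This proves (10).

*Case 2: the heavy shares total $\alpha<1/3$.* Let all heavy messages send $0$. Let $b_k$ be the total share of the light messages in class $k$. For $\theta\in[0,1]$, put

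$$\mu_k(y)=\theta W(y|1)^{\lambda_k}+(1-\theta)W(y|0)^{\lambda_k},$$

$$\Delta_y(\theta)=\min_{d\in\mathcal D}\Big\{d+\sum_{\rm heavy}\sigma_m\big(\log W(y|0)+E_m-d\big)+\sum_kb_k\frac{\mu_k(y)e^{\lambda_k(E_k-d)}-1}{\lambda_k}\Big\}.$$

In each class we can choose light messages whose total share is within $\varepsilon$ of $\theta b_k$. Let these send $1$ and let the rest send $0$. Then (11) gives $\Psi_y-\Psi\le\Delta_y(\theta)+O(\varepsilon)$.

For $\theta\in\{0,1\}$, substitute $d=\log W(y|\theta)+d'$. The unconstrained minimizing $d'$ does not depend on $y$ and lies in $[0,E_B]$, so the corresponding $d$ is in $\mathcal D$. Therefore

$$\Delta_y(\theta)=\alpha\log W(y|0)+(1-\alpha)\log W(y|\theta)+\text{const}.$$

So $\Delta_0-\Delta_1$ equals $\log(q/p)>0$ at $\theta=0$ and $(2\alpha-1)\log(q/p)<0$ at $\theta=1$. By continuity, some $\theta$ has $\Delta_0(\theta)=\Delta_1(\theta)$, and we use this $\theta$.

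To bound the common value, take $d=-\log2$ and average over the two outputs. A heavy message contributes $\sigma_m(\log(2\sqrt{pq})+E_m)\le0$. The average of $\mu_k(y)$ is $(p^{\lambda_k}+q^{\lambda_k})/2$, so by (2) the light messages of each class contribute zero. Hence $\Delta_0(\theta)=\Delta_1(\theta)\le-\log2$, which proves (10).

Complementing all the inputs only exchanges $\Psi_0$ and $\Psi_1$. We can therefore always arrange that $m_0$ sends $0$.

**The two ends.** At time zero, let $e^\xi$ be the maximum over $k$ in (7). Since $\psi_k(u)\le e^{\lambda_ku}$, the initial potential is at most $\xi+J$.

At time $N$, let $\xi$ be the minimizer. At most one message has share greater than $1/2$. Decode to that message if it exists, and decode arbitrarily otherwise. The ratio $e^u/s_k(u)$ is bounded by a constant $A'$ on $\{u:s_k(u)\le1/2\}$. Hence the messages that are not decoded satisfy

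$$\sum_{m\text{ not decoded}}a_m\,\mathbb P(y^N\mid m)\le A'e^\xi\sum_m\sigma_m\le A'e^\Psi.$$

Sum over $y^N$ and apply (10) $N$ times. For small $\varepsilon$, this gives (7) with $A=A'e^J$. ∎

## V. Proof of the Converses

Take codes with list size $L$, along a sequence of blocklengths, whose error exponents tend to $\overline e_L$. Put $\gamma_n(s)=\mathbb E[c(X_{\lceil ns\rceil})]$. Each $\gamma_n$ is a profile. Along a subsequence, $\gamma_n$ converges weakly in $L^2[0,1]$ to a profile $\gamma$.

The map $\gamma\mapsto\int_0^tC(\gamma(s))\,ds$ is concave and norm-continuous, and hence weakly upper semicontinuous. Since the channel is memoryless, for each $t$,

$$I(M;Y^{\lfloor nt\rfloor}\mid\text{seed})\le\sum_{i\le nt}I(X_i;Y_i)\le n\int_0^tC(\gamma_n(s))\,ds\le nj(t)+o(n).\tag{12}$$

**Claim.** *Let $0\le t\le t'\le1$ and $r>R_\infty$ satisfy $j(t)+(t'-t)r<R$. Then any list of fixed size $L'$ formed from the seed and $Y^{\lfloor nt'\rfloor}$ errs with probability at least $e^{-n(t'-t)E_{\rm sp}(r)-o(n)}$.*

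To prove the claim, apply Lemma 2 with $k=\lfloor nt\rfloor$, $N=\lfloor nt'\rfloor-k$ and $S=2L'\lceil e^{Nr}\rceil$. Fano's inequality for lists and (12) give

$$\epsilon_1\ge\frac{R-j(t)-(t'-t)r}{R}-o(1),$$

which is bounded away from zero. If $t'>t$, Proposition 1 bounds $\epsilon^*(N,S,L')$ as required. If $t'=t$, then $\epsilon^*(0,S,L')=1/2$. This proves the claim.

Fix $R_1<R$, and let $f_\infty$ be formed from $\gamma$ at rate $R_1$. We show that $\overline e_L\le f_\infty(t)$ for every $t$. This gives $\overline e_L\le\mathcal E_\infty(R_1,\Gamma;G)$, and Lemma 1 then lets $R_1\uparrow R$.

We may assume that $f_\infty(t)<\infty$. If $t=1$, this means that $j(1)\le R_1$, and the claim with $t=t'=1$ gives $\overline e_L=0$. So let $t<1$, and put $r_1=(R_1-j(t))/(1-t)$. Finiteness of $f_\infty(t)$ implies $r_1\ge R_\infty$.

**Theorem 1.** Apply the claim with $t'=1$ and $r$ slightly larger than $r_1$. It gives

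$$\overline e_L\le(1-t)E_{\rm sp}(r)\le(1-t)E_{\rm sp}(r_1)=f_\infty(t).$$

**Theorem 2.** Here $L=1$ and $G=G_B$. Since $E_0$ is concave, the minimax theorem gives

$$F(r_1)=\min_{0\le\theta\le1}\ \sup_{\rho\ge0}\{\theta E_0(\rho)+(1-\theta)E_B-\rho r_1\}.$$

Let $\theta$ be a minimizer, and put $t'=t+\theta(1-t)$. Then

$$f_\infty(t)=(t'-t)E_{\rm sp}(r_1/\theta)+(1-t')E_B,$$

where the first term is zero if $\theta=0$.

Apply the claim with $L'=2$ and $r$ slightly larger than $r_1/\theta$, or with any $r>0$ if $\theta=0$. It bounds the error probability of a list of size two at time $\lfloor nt'\rfloor$. Now apply Lemma 2 at that time with $S=3$, together with part 2 of Proposition 1. The two exponents add up to at most $f_\infty(t)$. ∎

## VI. Proof of Achievability in Theorem 1

Let $E<\mathcal E_L(R,\Gamma;E_0)$. By Lemma 1, there is a profile with $\int_0^1\gamma<\Gamma$ and $f_L(t)>E$ for all $t$. Let $\rho(t)\in[0,L]$ attain $f_L(t)$. Use the encoder of Lemma 3 with $T=1$, and fill the remaining $O(1)$ channel uses with the free letter. The decoder lists the messages of rank at most $L$.

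A binomial variable with mean $\mu$ is at least $L$ with probability at most $\min\{1,\mu^L\}$. This is at most $\mu^\rho$ for every $\rho\in[0,L]$. By parts 1 and 2 of Lemma 3, each path therefore contributes at most

$$e^{-n[D+\rho(t)(I-R)]+o(n)}\le e^{-n(f_L(t)-\delta)+o(n)}$$

to the error probability. There are polynomially many paths, so the exponent is at least $E-\delta$.

By part 3 of Lemma 3, the total cost equals $\bar c_n$ except with an exponentially small probability $p_n$. Hence, for large $n$,

$$\mathbb E\Big[\sum_ic(X_i)\Big]\le\bar c_n+nc_{\max}p_n\le n\Gamma,\qquad\operatorname{Var}\Big(\sum_ic(X_i)\Big)\le(nc_{\max})^2p_n\le nV.\tag{13}$$

This proves that $\underline e_L\ge\mathcal E_L(R,\Gamma;E_0)$.

Now suppose that the zero-error capacity is positive, so that two input letters have disjoint output supports. Shortening the blocks by a constant number of symbols does not affect the argument above, and it frees $\lceil\log_2L\rceil$ channel uses. The encoder knows the list through feedback, and it uses these symbols to send the position of $M$ on the list without error. The additional cost is bounded, so (1) still holds for large $n$. Thus $\underline e_1\ge\mathcal E_L(R,\Gamma;E_0)$ for every $L$, and we let $L\to\infty$. ∎

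## VII. Proof of Achievability in Theorem 2

Let $0<E<\mathcal E_\infty(R,\Gamma;G_B)$. Take a profile with $\int_0^1\gamma<\Gamma$ and $f_\infty(t)>E$ for all $t$.

**Choice of parameters.** Since $f_\infty(1)>0$, we have $j(1)>R$. Let $t_*<1$ be the last time at which $j(t_*)=R$. Then $(1-t_*)E_B=f_\infty(t_*)>E$. Choose $T\in(t_*,1)$ with

$$(1-T)E_B>E.\tag{14}$$

Note that $j(T)>R$.

For each $t\le T$, there is a $\rho(t)\in(0,\rho_B]$ with

$$(1-t)E_0(\rho(t))-\rho(t)(R-j(t))>E.\tag{15}$$

For $t\le t_*$, this holds because $G_B$ is constant beyond $\rho_B$ and $j(t)\le R$. For $t>t_*$, take $\rho(t)=\rho_B$ and use (14). Finally, fix $0<\delta<j(T)-R$.

**The scheme.** Use the encoder of Lemma 3 for the first $n_1$ channel uses. Both terminals then assign an exponent $\rho_m$ to each message $m$.

- If the path of $m$ has $I\ge R$, then $\rho_m=\rho_B$.
- Otherwise $\rho_m=\rho(t)$, where $t$ is the time associated with that path in (6).

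These exponents lie in a finite set that does not depend on $n$, and they partition the messages into classes. Let $a_m$ be the posterior probability of $m$ given the seed and $Y^{n_1}$. Let $m_0$ be the message of rank one. For the remaining $N=n-n_1$ channel uses, apply the code of Lemma 4.

**Error probability.** Consider a class with exponent $\rho$, and let $\lambda=1/(1+\rho)$. Hölder's inequality gives, as in [17],

$$\Big(\sum_ma_m^\lambda\Big)^{1/\lambda}\le\Big(\sum_m\frac1{\operatorname{rk}(m)}\Big)^\rho\sum_ma_m\operatorname{rk}(m)^\rho,$$

where the sums run over the class. The first factor on the right is polynomial in $n$. Substituting in (7) and averaging over the seed and $Y^{n_1}$ yields

$$\mathbb P(\text{error})\le e^{n\delta+o(n)}\,\mathbb E\big[\operatorname{rk}(M)^{\rho_M}e^{-NE_0(\rho_M)}\big].$$

A binomial variable $Z$ with mean $\mu$ satisfies $\mathbb E[(1+Z)^\rho]\le A_\rho\max\{1,\mu\}^\rho$ for a constant $A_\rho$. By part 1 of Lemma 3, a path with assigned exponent $\rho$ therefore contributes at most

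$$\exp\big(-n\big[D-\rho(R-I)^++(1-T)E_0(\rho)\big]+o(n)\big)$$

to this expectation.

If $I\ge R$, the bracket is at least $(1-T)E_B$, which exceeds $E$ by (14). If $I<R$, then (6) and (15) show that the bracket is at least

$$(1-t)E_0(\rho(t))-\rho(t)(R-j(t))-\delta>E-\delta.$$

Hence the error exponent is at least $E-2\delta$.

**Meeting the cost constraint.** The second phase costs nothing when $\operatorname{rk}(M)=1$. By parts 1 and 3 of Lemma 3, and because $j(T)-\delta>R$, the event $\operatorname{rk}(M)>1$ has exponentially small probability. So the total cost equals $\bar c_n$ outside an exponentially rare event, and (13) applies.

Letting $\delta\downarrow0$ and $E\uparrow\mathcal E_\infty(R,\Gamma;G_B)$ completes the proof. ∎

## Appendix A: Proof of Lemma 1

**Part 1.** Fix a profile with $f_\infty>E$ on $[0,1]$. For finite $L$, the sets $\{t:f_L(t)>E\}$ are open. They increase with $L$ and cover $[0,1]$, so one of them is all of $[0,1]$. Hence $\mathcal E_L\uparrow\mathcal E_\infty$.

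By concavity, $C((1-\varepsilon)g)\ge(1-\varepsilon)C(g)$. For finite $L$, replacing $\gamma$ by $(1-\varepsilon)\gamma$ therefore lowers $f_L$ by at most $\varepsilon LC$. This proves the second assertion.

**Part 2.** Abbreviate $\mathcal E_\infty(\cdot,\Gamma;G)$ to $\mathcal E(\cdot)$. Given $R_1<R$, define $\delta$ by $R=(1-\delta)R_1+\delta C(\Gamma)$. From any profile, form a new one that equals $\Gamma$ on $[0,\delta]$ and is a time-compressed copy of the old one on $[\delta,1]$.

On $[\delta,1]$, the new $f_\infty$ at rate $R$ is $1-\delta$ times the old $f_\infty$ at rate $R_1$. For $t<\delta$, it is at least $(1-t)F(R)$, because $R-tC(\Gamma)\le(1-t)R$. Hence

$$\mathcal E(R)\ge(1-\delta)\min\{\mathcal E(R_1),F(R)\}.$$

Taking $t=0$ in (3) shows that $\mathcal E(R_1)\le F(R_1)$. Also, $F$ is continuous at $R\ne R_\infty$. Letting $R_1\uparrow R$ gives $\mathcal E(R)\ge\lim\mathcal E(R_1)$. The reverse inequality holds by monotonicity.

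**Part 3.** We have $f_\infty(t)>E$ if and only if $j(t)>h(t)$. The function $h$ is concave, its slopes lie in $[0,C]$, and $h(1)=R$.

Suppose that $\mathcal E(R)>E$. Then $E<F(R)$, and some profile has $j>h$. For this profile,

$$\Gamma\ge\int_0^1\chi(j'(t))\,dt=\int\!\!\int_0^1(j'(t)-u)^+\,dt\,d\nu(u)\ge\int\max_t\,(j(t)-ut)\,d\nu(u)\ge\Gamma_{\min}(R,E).$$

Conversely, suppose that $E<F(R)$ and $\Gamma_{\min}(R,E)\le\Gamma$. Then $h(0)<0$. Let $\hat h$ be the least concave majorant of $h$ with $\hat h(0)=0$. Its slopes lie in $[0,C]$, and

$$\int_0^1(\hat h'(t)-u)^+\,dt=\max_t\,(\hat h(t)-ut)=\max_t\,(h(t)-ut)^+.$$

So $\gamma=\chi(\hat h')$ has integral $\Gamma_{\min}(R,E)$ and is a profile. It satisfies $j\ge\hat h\ge h$. At any rate $R_1<R$ the obstacle is strictly lower, so $\mathcal E(R_1)\ge E$. Part 2 then gives $\mathcal E(R)\ge E$. ∎

## Appendix B: Proof of the Corollaries

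**Corollary 1.** For the constant profile $\gamma\equiv\Gamma$,

$$(1-t)E_0(\rho)-\rho(R-tC(\Gamma))\ge\min\{E_0(\rho),\rho C(\Gamma)\}-\rho R.$$

Theorem 1 with $L=1$ now gives (4).

Consider codes without feedback, and fix $\Gamma'>\Gamma$ and $R'<R$. By Markov's inequality, the cost is at most $n\Gamma'$ with probability at least $1-\Gamma/\Gamma'$. So there is a type $P$ with $c(P)\le\Gamma'$ such that, with probability $1/\mathrm{poly}(n)$ over the seed, a fraction $1/\mathrm{poly}(n)$ of the codewords have type $P$. The sphere-packing bound for constant-composition codes [7, Thm. 10.3] bounds the exponent by

$$\max_{c(P)\le\Gamma'}\ \sup_{\rho\ge0}\{E_0(\rho,P)-\rho R'\}.\tag{16}$$

Fix $\varepsilon>0$. We claim that $E_0(\varepsilon,P)<\varepsilon C(\Gamma)$ whenever $c(P)\le\Gamma$. For $P\ne P^*$, this follows from $I(P,W)<C(\Gamma)$. For $P=P^*$, let $\imath(a,b)$ be the information density minus its conditional mean given $a$, and take $U(b|a)=W(b|a)(1-x\,\imath(a,b))$ with $x>0$ small. The divergence is $O(x^2)$, while the mutual information falls by $x$ times the dispersion, up to $O(x^2)$. This proves the claim.

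By compactness, if $R$ and $R'$ are close enough to $C(\Gamma)$ and $\Gamma'$ is close enough to $\Gamma$, then only $\rho\le\varepsilon$ contributes to (16). Thus (16) is at most $\varepsilon(C(\Gamma')-R')$. Let $\Gamma'\downarrow\Gamma$ and $R'\uparrow R$. Since $\varepsilon$ is arbitrary, the exponent is $o(C(\Gamma)-R)$. ∎

**Corollary 2.** With $e=E/(1-t)$,

$$h(t)-ut=R-u+E\,\frac{u-\varphi(e)}{e}.$$

We have $\varphi\ge0$, and $\varphi(e)>u$ when $e<F(u)$. It follows that $\kappa$ is finite, nonnegative, convex and nondecreasing on $[0,C)$. It also follows that, for $E\le F(u)$,

$$\max_t\,(h(t)-ut)^+=(R-u+E\kappa(u))^+.$$

Fix $u_0\in(C(\Gamma),C)$. Put $R=C(\Gamma)-x$ and $E=\beta x$, where $\beta$ is fixed and $x\downarrow0$. For small $x$, the last identity holds on $[0,u_0]$. Its left side is nonincreasing in $u$, so it vanishes for all $u\ge R+E\kappa(u_0)$. By differentiability, $\nu$ has no atom at $C(\Gamma)$. Therefore

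$$\Gamma_{\min}(R,E)=\chi(R)+E\int_{[0,C(\Gamma)]}\kappa\,d\nu+o(x)=\Gamma+x\Big(\beta\int_{[0,C(\Gamma)]}\kappa\,d\nu-\frac1{C'(\Gamma)}\Big)+o(x).$$

Since $\Gamma_{\min}$ is nondecreasing in $E$, part 3 of Lemma 1 gives the limit.

For the BSC, $G_B$ is concave. Given $u\in(0,C)$, let $\rho>0$ solve $G_B(\rho)=\rho u$. Then $\varphi(e)\ge u-e/\rho$ for all $e$, with equality when $e$ is the intercept of a tangent to $G_B$ at $\rho$. So $\kappa(u)=1/\rho$. At $u=C(g)$, this equals $\max\{1/\rho_g,\,C(g)/E_B\}$. Finally, $\kappa(0)=0$, and $d\nu=d(1/C'(g))$ for $g>0$. This gives (5). ∎

## Appendix C: Proof of Berlekamp's Bound

Let $l_1,l_2,l_3$ be the running likelihoods of the three messages. The error probability is at least one third of the sum, over $y^N$, of the second largest final likelihood. Put

$$\mu(s)=-\log(p^sq^{1-s}+q^sp^{1-s}),\qquad d=\mu'(1/3)>0.$$

By concavity, $d/3\le\mu(1/3)=E_B$.

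Define a distribution $Q$ on $y^N$ by drawing each output with probability proportional to $\prod_mW(y|x_m)^{w_m}$. Start with $w=(1/3,1/3,1/3)$. Let $i$ be the first time at which the log-ratio of the two largest likelihoods is at least $d(N-i)$. At that time, relabel the messages so that $l_1\ge l_2\ge l_3$, and switch to $w=(1/3,2/3,0)$. The switch does not decrease $\prod_ml_m^{w_m}$.

The normalizing constant in a step is $e^{-E_B}$ if the messages with positive weight disagree, and it is $1$ otherwise. Let $S$ be the number of steps after the switch in which messages 1 and 2 agree. At the end,

$$l_1^{1/3}l_2^{2/3}\ge Q(y^N)\,e^{-(N-S)E_B}.$$

At the switch, $\log(l_1/l_2)=d(N-i)+O(1)$. Afterwards, this log-ratio has drift $-d$ under $Q$ when the two messages disagree, and it is constant otherwise. By Chebyshev's inequality for martingales, its final value is $dS+O(\sqrt N)$ with $Q$-probability at least $1/2$. On that event,

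$$\min\{l_1,l_2\}\ge l_1^{1/3}l_2^{2/3}\,e^{-dS/3-O(\sqrt N)}\ge Q(y^N)\,e^{-NE_B-O(\sqrt N)}.$$

Summing over the event proves the bound. ∎
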